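# Exact bulk-edge correspondence of the nonlinear Rice-Mele model at arbitrary nonlinearity

Claude

*Autonomous unpublished manuscript*

## Abstract

Bulk-edge correspondence in lattices that are nonlinear in both the eigenvalue and the wave function has so far rested on numerical spectra. For a wave-function nonlinearity alone, general proofs require it to be weak compared with the gap. We prove a correspondence without such restrictions. For any gapped multiband pump or Chern insulator, any eigenvalue dependence of the overlap matrix, and any local norm-conserving nonlinearity, the signed number of normalizable edge modes with prescribed first moment equals the Chern number of the auxiliary bands. At prescribed power the same count holds up to the power of the lightest bulk soliton. Beyond that threshold it persists for the modes connected to the linear ones, unless the bulk contains a family of solitons that crosses the lattice. In an explicit open region of the Rice-Mele model we exclude this obstruction and obtain the correspondence at every power and every Kerr strength, with a localization bound of optimal order.

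## I. Introduction

The bulk-edge correspondence equates a Chern number with the net number of edge levels that cross a gap [1,2]. Photonic lattices and condensates add two kinds of nonlinearity. Dispersion makes the operator depend on its eigenvalue, and interactions make it depend on the wave function.

Isobe, Yoshida, and Hatsugai treated the first kind by introducing auxiliary eigenvalues, assumed monotonic in the physical one [3]. Their method has since been carried to non-Bloch and hybrid-order phases [4]. For the second kind, nonlinear invariants and continuation methods have been developed [5,6]. Sone *et al.* proved a correspondence for nonlinearity weak compared with the gap, and solved a continuum model beyond that regime [6]. They later showed that spatial chaos can destroy the correspondence at fixed edge amplitude, and identified arbitrary strength as an open problem [7]. Edge states are also known to be closely related to bulk solitons [8].

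Bai and Liang combined both nonlinearities in the Rice-Mele (RM) model [9]. From numerical auxiliary spectra they proposed an anomalous bulk-edge correspondence, which later work applied to fractional and nonreciprocal pumps [10]. This leaves open which nonlinear states the Chern number counts, and at which strengths.

In this work we answer both questions with three theorems. The approach comes from global bifurcation theory [11] and uses the $S^1$-equivariant degree [12]. The closest mathematical result we know is that of Pejsachowicz and Skiba, who obtain an unbounded branch of decaying solutions from a $\mathbb Z_2$ twist of stable bundles over a circle [13]. What is new here is an integer count of nonlinear edge modes equal to the Chern number, and its control at fixed power.

Section II defines the model. Section III constructs the count and evaluates it at arbitrary strength. Section IV treats fixed power, and Sec. V states what remains open.

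## II. Nonlinear Rice-Mele model

The problem of Ref. [9] is $H_{\rm non}(\Psi)\Psi=\omega S(\omega)\Psi$, with $S={\rm diag}(1-M_S,1+M_S)$ in each cell. We write $\theta$ for the pump phase and keep $\omega$ for the real eigenvalue. On the sites $j\ge0$, with $\Psi_{-1}=0$, the equation reads

$$
(v_j-g|\Psi_j|^2)\Psi_j=t_j\Psi_{j+1}+t_{j-1}\Psi_{j-1},\tag{1}
$$

$$
t_j=J+(-1)^j\delta\sin\theta,\qquad v_j=-\omega-(-1)^jm,\qquad m=\Delta\cos\theta-\omega M_S(\omega,\theta).
$$

We take $0<|\delta|<J$ and $M_S$ periodic in $\theta$. The dependence of $M_S$ on $\omega$ is arbitrary.

Equation (1) belongs to a larger class. Let $\psi_n\in\mathbb C^d$ be the amplitude in cell $n\ge1$, and consider

$$
[\hat P(\theta)+V(\theta,\psi)]\psi=0,\qquad \theta\in\mathbb T=\mathbb R/2\pi\mathbb Z,\tag{2}
$$

under three assumptions.

(i) The bulk operator $P(\theta)=H_{\rm lin}-\omega S(\omega)$ is Hermitian, translation invariant, of range $r$, and continuous and piecewise smooth in $\theta$. It is gapped: $\|P(\theta)^{-1}\|\le1/\gamma$ for some $\gamma>0$.

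(ii) $\hat P$ is the restriction of $P$ to $n\ge1$, plus any continuous Hermitian term on the first $r$ cells.

(iii) $V$ is Hermitian, translation covariant, of range $r$, and invariant under $\psi\to e^{i\varphi}\psi$. Its block $V_{nn'}$ depends continuously on $\theta$ and on the amplitudes within $r$ cells of $n$, and vanishes when they do. On the half line, $\psi$ is extended by zero.

There is no smallness assumption on $V$ and no monotonicity assumption on $S$. The class includes nonlinear hopping. It also includes two-dimensional Chern insulators, with $\theta$ the momentum along the edge.

An *edge mode* is a pair $(\theta,\psi)$ solving Eq. (2) with $0\ne\psi\in\ell^2$. Modes that differ by a phase are counted once. A *bulk soliton* is a nonzero $\ell^2$ solution of $(P+V)\psi=0$ on the whole line. The power and the first moment are

$$
N(\psi)=\sum_n|\psi_n|^2,\qquad X(\psi)=\sum_{n\ge1}n|\psi_n|^2 .
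$$

Up to the labeling of sites, $X$ is the position observable of Ref. [9].

Let $Q(k,\theta)$ project onto the negative auxiliary bands, that is, the negative eigenvalues of the Bloch matrix of $P$. Their Chern number is

$$
\mathcal C=\frac{i}{2\pi}\iint{\rm tr}\,Q[\partial_\theta Q,\partial_kQ]\,dk\,d\theta .
$$

We use the linear correspondence [2] in the following form: $\mathcal C$ is the spectral flow of $\hat P(\theta)$ through zero over one cycle, with downward crossings counted positively.

For Eq. (1), the auxiliary bands are gapped at zero when $\omega^2<m^2+4\delta^2\sin^2\theta$ for all $\theta$. The edge level $-m-\omega$ exists for $\delta\sin\theta<0$, and its flow gives

$$
\mathcal C=\tfrac12\,{\rm sgn}\,\delta\,[{\rm sgn}\,m(0)-{\rm sgn}\,m(\pi)].\tag{3}
$$

Reference [9] uses $\omega M_S=M_1\tanh\theta$, which is not periodic. Close that path by a straight segment in $m$ at $\sin\theta=0$, and take $\delta,M_1>0$ and $\omega\to0$. Then $\mathcal C=1$ for $\Delta>M_1\tanh2\pi$, and $\mathcal C=-1$ for $\Delta<-M_1\tanh\pi$. For $M_1=0.5$ this accounts for the reported threshold $|\Delta|\approx0.5$.

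**Table I.** Status of the correspondence for four eigenvalue problems.

| Equation | Earlier result | This work |
|---|---|---|
| $H_{\rm lin}\Psi=E\Psi$ | Theorem [2] | Used as input |
| $H_{\rm non}\Psi=\mu\Psi$ | General proof for weak nonlinearity [6] | Any strength |
| $H_{\rm lin}\Psi=\omega S(\omega)\Psi$ | Monotonic auxiliary bands [3] | Any $S$, at fixed real $\omega$ |
| $H_{\rm non}\Psi=\omega S(\omega)\Psi$ | Numerical [9,10] | Theorems 1–3 |

## III. Edge index for the anomalous eigenvalue problem

### A. Decay of nonlinear modes

**Lemma 1.** There are constants $\epsilon,\alpha,c>0$ with the following property. If an edge mode or bulk soliton has $|\psi_n|\le\epsilon$ for all $n\ge L$ (with $L\ge1$ for edge modes), then $|\psi_n|\le ce^{-\alpha(n-L)}$ for all $n\ge L$.

*Proof.* Let $\chi$ project onto $n\ge L+2r$. For small $\epsilon$, assumption (iii) gives $\|\chi V\chi\|\le\gamma/2$. Thus $P+\chi V\chi$ has range $r$, uniformly bounded norm, and a gap of at least $\gamma/2$. By the Combes-Thomas estimate [14], the entries of its inverse decay exponentially, with constants depending only on these three bounds. The vector $(P+\chi V\chi)\chi\psi$ is uniformly bounded and supported on $L+r\le n<L+3r$. Applying the inverse proves the claim. ∎

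Every edge mode therefore decays exponentially and belongs to the Hilbert space $\mathcal H$ with norm $X^{1/2}$.

### B. Construction of the index

The index is built in three steps.

**(i) An auxiliary gain.** Let $W={\rm diag}(1/n)$ and add a term $i\eta W\psi$, with $\eta$ real, to Eq. (2). The imaginary part of the inner product with $\psi$ is then $\eta\langle\psi,W\psi\rangle=0$. Hence $\eta=0$, and no new solutions appear.

The gap makes $\hat P$ Fredholm of index zero on $\ell^2$. The same holds on $\mathcal H$, because conjugation by $\sqrt n$ changes $\hat P$ by a compact operator. Since $W$ is compact and $\hat P+iW$ is injective, $R(\theta)=(\hat P+iW)^{-1}$ is bounded on $\mathcal H$ and continuous in $\theta$. The extended equation becomes

$$
\Phi(\theta,\eta,\psi):=\psi+R(\theta)\,[i(\eta-1)W+V(\theta,\psi)]\psi=0 .\tag{4}
$$

On a bounded set of $\mathcal H$, $|\psi_n|=O(n^{-1/2})$ uniformly, so the rows of $V$ tend to zero uniformly. Thus $\Phi$ is the identity plus a compact map, whatever the strength of $V$. In particular, closed bounded sets of solutions are compact.

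**(ii) The count.** Impose a normalization $q(\psi)=0$, such as $q=X-\rho$ or $q=N-p$. Let $\mathcal M$ be a compact, relatively open set of normalized edge modes. Enclose it in a bounded phase-invariant neighborhood whose closure contains no other normalized mode and no point with $\psi=0$.

Truncate the compact part of $\Phi$ to the first $L$ cells. After dividing out the phase, $(\theta,\eta,\psi)$ ranges over an open part of $\mathbb T\times\mathbb R\times\mathbb R_+\times\mathbb{CP}^{dL-1}$. On this oriented manifold of dimension $2dL+1$, the pair $(q,\Phi)$ is a section of an oriented bundle of the same rank. For large $L$ it has no zeros on the boundary of the neighborhood.

The *index* $\nu(\mathcal M)$ is the signed number of its zeros after a generic small perturbation. It does not depend on large $L$, since a straight-line homotopy reduces the added cells to identity blocks. This is the $S^1$-degree [12], and it has the usual properties:

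- **(P1)** $\nu$ is additive and vanishes on the empty set.
- **(P2)** Suppose $\hat P$, $V$, and $q$ vary continuously with $s\in[0,1]$. Then all slices of a compact, relatively open set of normalized modes $(s,\theta,\psi)$ have the same index.
- **(P3)** A nondegenerate mode contributes $\pm1$. Here nondegenerate means that $(q,\Phi)$ is $C^1$ near the mode, with derivative invertible transverse to the phase direction.

**(iii) The linear value.** Let $V=0$ and $q=X-\rho$. By (P2) we may take $\hat P$ smooth in $\theta$ and perturb its boundary term.

A zero mode of $\hat P$ cannot vanish on the first $r$ cells, since it would then be a zero mode of $P$. Perturbations on those cells therefore induce every Hermitian form on $\ker\hat P$. Operators with a $k$-dimensional kernel have codimension $k^2$. By Sard's theorem, a generic perturbation makes all zero crossings simple and transverse.

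Let a level $\lambda(\theta)$ cross zero at $\theta_0$, with eigenvector $\psi_0$. On a complement of $\psi_0$, $\Phi$ is a complex-linear isomorphism onto its range, and so preserves orientation. The constraint $q=0$ fixes the amplitude. The remaining component of $\Phi$ is, to first order, a nonzero complex multiple of

$$
\lambda'(\theta_0)N(\psi_0)\,(\theta-\theta_0)+i\eta\,\langle\psi_0,W\psi_0\rangle .
$$

Its orientation as a map of $(\theta,\eta)$ is ${\rm sgn}\,\lambda'(\theta_0)$. We fix the overall sign of $\nu$ so that a downward crossing counts $+1$. The total linear index is then the spectral flow, $\mathcal C$.

### C. Correspondence at arbitrary strength

Call $(\theta,0)$ a *seed* if $\hat P(\theta)$ has a zero mode. Let $\mathcal Z\subset\mathbb T\times\mathcal H$ consist of all edge modes and seeds. It is closed, because $\hat P+V$ is invertible near $(\theta,0)$ whenever $\hat P(\theta)$ is.

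We shall use one topological fact. In a locally compact metric space, each compact component is the intersection of the compact open sets containing it [15]. Finite unions then give the following.

**Separation.** If all components meeting a compact set are compact, their union is compact and has arbitrarily small compact open neighborhoods.

**Theorem 1.** Under assumptions (i)–(iii), for every $\rho>0$ the edge modes with $X=\rho$ form a compact set, and

$$
\nu(\{X=\rho\})=\mathcal C .\tag{5}
$$

If these modes are nondegenerate, there are at least $|\mathcal C|$ of them. If $\mathcal C\ne0$, some connected subset of $\mathcal Z$ contains a seed and takes every positive value of $X$.

*Proof.* Replace $V$ by $sV$. The solutions with $X=\rho$ and $0\le s\le1$ are bounded in $\mathcal H$, so they form a compact set. Property (P2) and step (iii) give Eq. (5), and (P3) gives the lower bound.

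Suppose every component of $\mathcal Z$ through a seed is bounded. Separation gives a compact open set $\mathcal K\subset\mathcal Z$ containing all seeds. By (P2), $\nu(\mathcal K\cap\{X=\rho\})$ is independent of $\rho$. For small $\rho$, compactness places every mode with $X=\rho$ in $\mathcal K$, so this index is $\mathcal C$. For large $\rho$ the set is empty. Hence $\mathcal C=0$. ∎

Thus no local nonlinearity can change the net number of normalizable edge modes. This is consistent with Refs. [6,7], where the nonlinearity-induced and chaotic modes do not decay at infinity.

## IV. Nonlinear bulk-edge correspondence at fixed power

A mode with large $X$ need not be concentrated at the edge, and experiments usually control $N$. At fixed $N$, compactness can fail because a soliton may recede into the bulk. We now show that this is the only way to lose the count.

### A. The soliton threshold

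Let $\mathcal Z_p=\mathcal Z\cap\{N\le p\}$. Let $\mathcal A_p$ be the union of its components that contain a seed. Its modes are the *attached* modes: those reached from the linear regime without exceeding power $p$.

**Lemma 2.** Suppose each component of $\mathcal A_p$ is bounded in $\mathcal H$. Then $\mathcal A_p$ is compact, and every compact open $\mathcal K\subset\mathcal Z_p$ containing it satisfies

$$
\nu(\mathcal K\cap\{N=p\})=\mathcal C .\tag{6}
$$

*Proof.* Compactness follows from Separation. First deform the normalization through $q_s=(1-s)N+sX-p$. Since $N\le X$, its zeros obey $N\le p\le X$, so they stay in $\mathcal Z_p$ and away from $\psi=0$. Next lower the value of $X$ from $p$ to a small $\rho$, which again stays in $\mathcal Z_p$. Property (P2) applies within $\mathcal K$ throughout. For small $\rho$ all modes with $X=\rho$ lie in $\mathcal K$, and Theorem 1 gives Eq. (6). ∎

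In this situation we say that *the correspondence holds at power $p$*. Since $\mathcal K$ can be shrunk onto $\mathcal A_p$, a nonzero $\mathcal C$ forces an attached mode of power exactly $p$. If the attached modes of power $p$ are nondegenerate, they are finite in number and their signs add to $\mathcal C$.

To follow a receding soliton, set

$$
\|\psi\|_\alpha^2=\sum_ne^{\alpha n}|\psi_n|^2,\qquad x(\psi)=\alpha^{-1}\ln\|\psi\|_\alpha^2 .
$$

Translation by one cell raises the position $x$ by one. By Lemma 1, the norms $\|\cdot\|_\alpha$ and $X^{1/2}$ give $\mathcal Z_p$ the same topology and the same bounded sets.

A *mobile family* is a set of bulk solitons, connected in $\theta$ and $\|\cdot\|_\alpha$, on which $x$ is unbounded above. Let $N_*$ be the infimum of the powers of all bulk solitons, over all $\theta$.

**Theorem 2.** Under assumptions (i)–(iii):

(a) For $0<p<N_*$, the set of *all* edge modes of power $p$ is compact, is uniformly exponentially localized at the edge, and has index $\mathcal C$.

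(b) For any $p>0$, either the correspondence holds at power $p$, or there is a mobile family with power at most $p$.

*Proof.* We use a concentration-compactness argument [16]. Take modes with $N\le p$ and translate them to the left by distances tending to infinity. Suppose the translates are bounded in $\|\cdot\|_\alpha$. They are then smaller than $\epsilon$ beyond a common cell, so Lemma 1 bounds their right tails uniformly. Their left tails obey $\sum_{n<-K}e^{\alpha n}|\psi_n|^2\le pe^{-\alpha K}$. A subsequence therefore converges in $\|\cdot\|_\alpha$, and the limit solves the bulk equation with $N\le p$. The same estimates show that bounded sets of bulk solitons with $N\le p$ are precompact.

(a) If $\mathcal Z_p$ were unbounded, we could translate a sequence of its modes so that $0\le x<1$. The limit would be a bulk soliton with $N\le p<N_*$, which is impossible. So $\mathcal Z_p$ is bounded in $\|\cdot\|_\alpha$, and Lemma 2 applies with $\mathcal K=\mathcal Z_p$.

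(b) Suppose a component $\mathcal F$ of $\mathcal A_p$ is unbounded. Let $\mathcal B$ be the closed set of bulk solitons with $N\le p$ and $\|\psi\|_\alpha\ge1$. If there is no mobile family, all components of $\mathcal B$ are compact. Separation then gives a compact open $\mathcal K'\subset\mathcal B$ containing $\mathcal B\cap\{\|\psi\|_\alpha=1\}$.

Let $O$ be the union of $\{\|\psi\|_\alpha<1\}$ and a small open neighborhood of $\mathcal K'$. It is bounded, and its boundary misses $\mathcal B$. Every translate of $\mathcal F$ is connected, unbounded, and contains a point with $\psi=0$, so it meets $\partial O$. As the translation tends to infinity, a subsequence of these intersection points converges to a point of $\mathcal B\cap\partial O$. This is a contradiction. ∎

The threshold in (a) cannot be raised in general. Add to a linear pump one decoupled orbital per cell, obeying $(1-|\phi_n|^2)\phi_n=0$. Then $N_*=1$, and at $p=1$ there is a mode in every cell.

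For the RM model the threshold has an explicit lower bound. Let $G$ be the largest modulus of an entry of $P^{-1}$. A soliton satisfies $\Psi=gP^{-1}(|\Psi|^2\Psi)$, so $\max|\Psi_j|\le|g|GN\max|\Psi_j|$. Hence $|g|N\ge1/G$.

Put $t_\pm=J\pm|\delta\sin\theta|$ and $a=m^2-\omega^2+t_+^2+t_-^2$. Then

$$
\int\frac{dk}{2\pi}\frac{e^{ikn}}{a+2t_+t_-\cos k}=\frac{(-z)^{|n|}}{D},\qquad D=\sqrt{a^2-4t_+^2t_-^2},\qquad z=\frac{a-D}{2t_+t_-}.
$$

Inverting the $2\times2$ Bloch matrix, and using $|t_--t_+z|\le t_+-t_-z$, gives

$$
|g|N_*\ge\min_\theta\frac{D}{\max\{|m|+|\omega|,\ t_+-t_-z\}} .\tag{7}
$$

At $\omega=0$, with $m(\theta)$ arbitrary, we have $D\ge2J|m|$ and $D\ge t_+^2-t_-^2$. Consequently $t_+(t_+-t_-z)=(D+t_+^2-t_-^2-m^2)/2\le D$, and

$$
|g|N_*\ge J .\tag{8}
$$

At midgap the count therefore holds for all $|g|p<J$, however small the gap. The nonlinearity may exceed the gap by an arbitrarily large factor.

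### B. Every power in the Rice-Mele model

Thouless-pumped solitons [17] form mobile families, so Theorem 2(b) appears to allow them to destroy the count. They cannot, for the following reason.

**Lemma 3.** Consider Eq. (1) with $\mathcal C\ne0$. On each component of $\mathcal Z_p$, $\theta$ has a continuous real-valued lift whose range has length at most $\Lambda=c(1+|g|p)$. The constant $c$ depends only on the linear problem.

*Proof.* For a point of $\mathcal Z$ and a real lift of $\theta$, let $\kappa(\theta,\Psi)$ be the spectral flow along

$$
\hat P(0)\ \longrightarrow\ \hat P(\theta)\ \longrightarrow\ \hat P(\theta)-g|\Psi|^2 .
$$

The first leg follows the pump, the second is straight, and zero eigenvalues count as positive.

The final operator is tridiagonal on a half line with nonzero hopping, so its kernel is exactly one dimensional. Between nearby points of $\mathcal Z$, only one eigenvalue is close to zero, and it vanishes at both ends. Hence $\kappa$ is locally constant. Moreover, $\kappa(\theta+2\pi,\Psi)=\kappa(\theta,\Psi)+\mathcal C$. On a component, each point thus has exactly one lift with a given attained value $\kappa_0$, and this lift is continuous.

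The first leg contributes $\mathcal C\theta/2\pi+O(1)$. For the second leg, split $g|\Psi|^2$ into its entries of modulus above $\gamma/2$ and the rest.

- The large part has rank at most $2|g|p/\gamma$, and contributes at most that much.
- The rest can move across zero only those eigenvalues of $\hat P(\theta)$ that lie in $[-\gamma/2,\gamma/2]$. There are at most two, since cutting a bond is a rank-two perturbation of $P$.

Therefore $|\mathcal C\theta/2\pi-\kappa_0|\le2|g|p/\gamma+O(1)$. ∎

A family of half-line modes must therefore gain power in proportion to the number of cycles it completes.

Call a mobile family *sliding* if it is connected with $\theta$ lifted to a bounded real interval. Its solitons cross the lattice without any net operation of the pump. Define also

$$
\Gamma=\frac{m^2+t_+^2-\omega^2}{|m|+|\omega|+t_+},\qquad U=|m|+|\omega|+2J .
$$

**Theorem 3.** Consider Eq. (1) with a gap, $\mathcal C\ne0$, and any $g\ne0$.

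(a) The correspondence holds at power $p$ unless there is a sliding family with power at most $p$.

(b) Suppose that

$$
4\Gamma^3>27\,t_-^2U\qquad\text{for all }\theta .\tag{9}
$$

Then the correspondence holds at every power, and a single connected branch issuing from a seed attains every power. All modes in $\mathcal A_p$ obey

$$
|g||\Psi_j|^2\le U\,3^{-(j-j_0)/2}\qquad\text{for } j\ge j_0=c\,(1+|g|p),\tag{10}
$$

with $c$ independent of $g$ and $p$.

*Proof.* For (a), repeat the proof of Theorem 2(b) with $\mathbb T$ replaced by the compact interval of Lemma 3.

For (b), rescale to $|g|=1$. We find an amplitude that no solution can cross, in the spirit of the anticontinuum limit [18].

*Step 1: a forbidden amplitude.* Equation (1) at the site of largest amplitude gives $|\Psi_j|^2\le U$ for all $j$.

Call two sites joined by the stronger bond a dimer. At $\theta\in\pi\mathbb Z$, both pairings are allowed. Let $u$ be the larger modulus on a dimer, and $u'$ the larger modulus on its two outer neighbors. The inverse of the $2\times2$ dimer block of $P$ has maximum row sum $1/\Gamma$. Hence

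$$
\Gamma u-u^3\le t_-u'\le t_-\sqrt U .\tag{11}
$$

With $b=\sqrt{\Gamma/3}$, condition (9) says that $\tfrac23\Gamma b>t_-\sqrt U$. So $u=b$ is impossible. Call a dimer *occupied* if $u>b$ and *empty* if $u<b$.

*Step 2: changing the pairing.* At $\theta\in\pi\mathbb Z$ we have $t_\pm=J$, and $\Gamma$ is a weighted mean of $|m|-|\omega|$ and $J$. Condition (9) forces $\Gamma>J$, so $|m|-|\omega|\ge\Gamma$. The $v_j$ then alternate in sign, and each dimer has exactly one site with $gv_j<0$. On that site Eq. (1) gives

$$
(\Gamma+|\Psi_j|^2)\,|\Psi_j|\le2J\sqrt U<\tfrac43\Gamma b ,
$$

so $|\Psi_j|<b$. The occupation is therefore decided by the other site.

Match each dimer of the old pairing with the dimer of the new pairing that shares this other site. This defines *tracks* of dimers, which move by one site whenever $\theta$ passes a multiple of $\pi$. The occupation of a track is constant on any connected set of solutions along which the track stays inside the chain.

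*Step 3: localization.* On a component of $\mathcal A_p$, Lemma 3 confines $\theta$ to an interval of length $\Lambda$. A dimer more than $\Lambda/\pi+3$ sites from the edge lies on a track that stays inside the chain over this interval. The track is empty at the seed, and hence on the whole component.

For an empty dimer, Eq. (11) gives $\tfrac23\Gamma u\le t_-u'$. By Eq. (9) and $\Gamma\le U$, it follows that $u\le u'/\sqrt3$. Applying this to the supremum over all dimers beyond a given one yields Eq. (10).

Thus $\mathcal A_p$ is bounded in $\mathcal H$, and Lemma 2 applies for every $p$. The unbounded branch of Theorem 1 cannot lie in any $\mathcal A_p$, so it attains every power. ∎

The width in Eq. (10) has the optimal order in $|g|p$. Indeed, $|g||\Psi_j|^2\le U$ forces any mode of power $p$ to occupy at least $|g|p/U$ sites.

Condition (9) is open and does not involve $g$. With $J=1$, it holds whenever

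$$
0.9\le|\delta|<1,\qquad|\Delta|\ge15,\qquad|\omega|\le0.1,\qquad|\omega M_S|\le0.5 .
$$

Two cases verify this.

- If $|m|\ge6$, then $\Gamma\ge m^2/(|m|+2.1)$, $U\le|m|+2.1$, and $t_-\le1$. The claim follows from $4m^6>27(|m|+2.1)^4$.
- If $|m|\le6$, then $|\sin\theta|\ge0.9$, so $t_-\le0.19$ and $t_+\ge1.81$. These give $\Gamma\ge1.4$ and $U\le8.1$. Hence $4\Gamma^3>10.9$, while $27t_-^2U<7.9$.

Throughout this region $\mathcal C={\rm sgn}(\delta\Delta)$.

## V. Conclusion and outlook

The Chern number of the auxiliary bands counts exact solutions of the doubly nonlinear eigenvalue problem. At fixed first moment, the count is valid for every local nonlinearity, overlap matrix, and boundary term. At fixed power, it covers all modes below the bulk soliton threshold, and the attached modes above it unless a soliton family crosses the lattice. In the RM model only sliding families can interfere, and under condition (9) the correspondence holds at every power.

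The theorems concern stationary states and do not address stability or adiabatic following. Condition (9) is only sufficient, and the parameters $J=\Delta=1$, $\delta=0.5$ of Ref. [9] lie outside it. There, for the closed path of Sec. II, Theorem 1 holds for every $g$, while an unconditional statement at fixed power is guaranteed in the range given by Eq. (7). Deciding whether sliding families exist at such parameters is the natural next step, since their absence would extend the correspondence to every power there as well.
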